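\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{The Degasperis--Procesi and Camassa--Holm equations\\
and moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cA{{\cal A}}
\def\cD{{\cal D}}
\def\cU{{\cal U}}
\def\fm{{\mathfrak m}}
\def\oM{{\overline{\cal M}}}
\def\e{\varepsilon}
\def\p{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove the conjectures of Buryak, Xu and Yang that the Degasperis--Procesi
and Camassa--Holm hierarchies are Miura equivalent to double ramification
hierarchies of rank one F-cohomological field theories. The proof reads off the
$R$-matrix from a branch point of the spectral curve, and it applies to a class of
Lax equations that also contains the Novikov and modified Camassa--Holm equations.
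\end{abstract}

\section{Introduction}

Every power series $R(z)\in1+z\C[[z]]$ determines classes
$c_{g,n+1}\in H^*(\oM_{g,n+1})$ on the moduli spaces of stable curves,
which form an F-cohomological field theory of rank one~\cite{ABLR1}.
The class $c_{g,n+1}$ is a sum over stable trees~$\Gamma$, rooted at the first
marked point. A tree contributes $1/|{\rm Aut}\,\Gamma|$ times the push-forward,
under the gluing map, of the following product. The root leg gives $R(-\psi)$,
and each other leg gives $1/R(\psi)$. Each edge and each vertex give, respectively,
$$
\frac{1-R(-\psi'')/R(\psi')}{\psi'+\psi''},\qquad
\sum_{k\ge0}\frac1{k!}\,\pi_{k*}\prod_{i}\psi_i\Bigl(1-\frac1{R(\psi_i)}\Bigr).
$$
Here $\psi'$ belongs to the half-edge nearer to the root, and the product runs
over $k$ additional points forgotten by~$\pi_k$. The intersection numbers
of these classes are collected in the series
\begin{equation}\label{X}
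X(T_0,T_1,\dots)=\sum_{g,n}\frac{\e^{2g}}{n!}\sum_{d_1,\dots,d_n}
T_{d_1}\dots T_{d_n}\int_{\oM_{g,n+1}}c_{g,n+1}\,\psi_2^{d_1}\dots\psi_{n+1}^{d_n}.
\end{equation}
For $R=1$ the derivative $\p X/\p T_0$ solves the KdV hierarchy, by
the Witten--Kontsevich theorem~\cite{W,K}.

To describe the equations for other~$R$, let
$\cA_w=\C[[w]][w_1,w_2,\dots][[\e]]$ be the ring of differential polynomials,
where $w_k=\p_x^kw$. Put $\deg w_k=k$, $\deg\e=-1$, and let $\cA_w^k$ be the
part of degree~$k$. By an {\it equation} we mean $w_t=K$ with $K\in\cA_w^1$.
Then $K=f(w)w_1+O(\e)$, and we call $f$ the {\it velocity}.
The {\it hierarchy} of an equation consists of all equations commuting with it.
A {\it Miura transformation} is a change of the unknown
$v=w+O(\e)\in\cA_w^0$; these changes form a group.

The {\it double ramification {\rm(}DR{\rm)} hierarchy} of~$R$ consists of the equations
$\p v/\p T_d=\p_xP_d$, $d\ge0$, where
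$$
P_d=\sum_{g,n}\frac{\e^{2g}}{n!}\sum_{k_1+\dots+k_n=2g}\!\!v_{k_1}\dots v_{k_n}\,
[a_1^{k_1}\dots a_n^{k_n}]
\int_{{\rm DR}_g(-\sum a_i,0,a_1,\dots,a_n)}\!\!\lambda_g\psi_2^d\,c_{g,n+2}.
$$
These equations commute, and
\begin{equation}\label{P}
P_0=v,\qquad P_d=\frac{v^{d+1}}{(d+1)!}+O(\e^2),\qquad
\frac{\p P_{d+1}}{\p v}=P_d,
\end{equation}
see~\cite{BR1,ABLR2}. For $f=\sum f_dv^d/d!$, we call $v_t=\sum f_d\,\p_xP_d$
the {\it DR flow with velocity}~$f$. The sum converges $(v,\e)$-adically,
since the integral above vanishes for $n<d+1-g$.

Now put $m=q-\e^2q_{xx}$ and consider the Camassa--Holm~\cite{CH} and
Degasperis--Procesi~\cite{DP} equations
\begin{align}
m_t&=qm_x+2q_xm,\label{CH}\\
m_t&=qm_x+3q_xm.\label{DP}
\end{align}
Buryak, Xu and Yang~\cite{BXY} conjectured that

\smallskip
{\it the hierarchy of each of the equations~\eqref{CH}, \eqref{DP} is,
up to a change of the unknown function, the DR hierarchy of some series~$R$.}
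\smallskip

We prove both conjectures. We also treat the modified
Camassa--Holm and Novikov equations
\begin{align}
m_t&=\bigl((q^2-\e^2q_x^2)m\bigr)_x,\label{mCH}\\
m_t&=q^2m_x+3qq_xm.\label{Nov}
\end{align}
Define two power series as asymptotic expansions for $y\to+\infty$:
\begin{align*}
R_{\rm CH}(z)&\sim\frac{\Gamma(y+\frac32)}{y^{3/2}\,\Gamma(y)},&y&=\frac1{8z},\\
R_{\rm DP}(z)&\sim\frac{\Gamma(y+\frac56)\,\Gamma(y+\frac76)}
{y^{1/2}\,\Gamma(y+\frac12)\,\Gamma(y+1)},&y&=\frac1{18z}.
\end{align*}
Their logarithms begin with
$$
\log R_{\rm CH}=3z-8z^2+24z^3+\dots,\qquad
\log R_{\rm DP}=\frac{11}4z-\frac92z^2-\frac{21}8z^3+\dots
$$

\begin{theorem}\label{main}
Take any row of the table
$$
\begin{array}{l|c|c|c}
\mbox{\rm equation}&m&R&f(v)\\ \hline
\mbox{\rm Camassa--Holm}&e^{8w}&R_{\rm CH}&3e^{8v}\\
\mbox{\rm Degasperis--Procesi}&e^{9w}&R_{\rm DP}&4e^{9v}\\
\mbox{\rm modified Camassa--Holm}&e^{4w}&R_{\rm CH}&3e^{8v}\\
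\mbox{\rm Novikov}&e^{9w/2}&R_{\rm DP}&4e^{9v}
\end{array}
$$
and write the equation in terms of~$w$, using $q=\sum_k\e^{2k}\p_x^{2k}m$.
There is a unique Miura transformation $v=w+O(\e^2)$ taking it to
the DR flow of~$R$ with velocity~$f$. It has the form
$$
v=w+\sum_{g\ge1}\e^{2g}M_g(w_1,\dots,w_{2g}),
$$
where the $M_g$ are polynomials with constant coefficients, and it takes the
hierarchy of the equation onto the space of all DR flows of~$R$.
\end{theorem}

The closest earlier results are those of~\cite{BR2,BXY}. Buryak and Rossi~\cite{BR2}
showed that the rank one DR hierarchies are in the normal form of Arsie, Lorenzoni
and Moro~\cite{ALM}, and that their Miura invariants determine~$R$.
In~\cite{BXY} the Camassa--Holm case was found by computations,
and both statements were shown to follow from the classification conjectured
in~\cite{ALM}. We do not use that classification. We show instead that the conclusion
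holds for any equation with nonconstant velocity and a suitable Lax pair
(Theorem~\ref{gen}). Two results on moduli spaces enter the proof:
\begin{itemize}
\item the Witten--Kontsevich theorem, in the form recalled in Sec.~2.3;
\item the DR/DZ equivalence for F-cohomological field theories: {\it for every~$R$,
there is a Miura transformation which takes the series $Y=\p X/\p T_0$, with $x=T_0$,
to a solution of the DR hierarchy.} It was reduced to tautological relations
in~\cite{BS}, and these were proved in~\cite{BLS1,BSS}; see also~\cite[Theorem~1]{BLS2}.
\end{itemize}
The second result also turns Theorem~\ref{main} into a statement of Witten's type.
For $R=R_{\rm DP}$, the series $Y$ evaluated at $T_a+\delta_{a0}x+4\cdot9^at$
becomes, after a Miura transformation, a solution $w$ of the Degasperis--Procesi equation.

Near a simple branch point, we attach to a Lax equation one odd series, its phase.
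Every phase is a specialization of the phase of the Witten--Kontsevich solution.
This expresses the KdV times through $x$ and~$t$, and the sum over trees
turns out to be the change of times that makes the dependence linear, up to local terms.

Several of the tools have a history. The normal form at a turning point is that of
Aoki, Kawai and Takei~\cite{AKT}. Comparing a hierarchy with KdV near simple branch
points is Givental's method~\cite{G}, and $R$-matrices arise as Laplace transforms
on spectral curves in~\cite{DOSS}. Kazarian and Lando~\cite{KL} transfer an integrable
equation to intersection numbers by a linear triangular change of times; the change
used here is nonlinear. It is a relative of the reciprocal transformations applied
to peakon equations in~\cite{DHH,HW} and to DR hierarchies in~\cite{BT}.

Section~2 contains the proof. Section~3 supplies two auxiliary calculations
and a numerical check.

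\section{Proof}

\subsection{Equations with a Lax pair}

Let $\xi$ be a formal parameter and $\zeta=\sqrt{2\xi}$. For $a\in\Z$, let $e_a$ be
the multiple of $\zeta^{2a+1}$ determined by $e_0=\zeta$ and $\p_\xi e_a=e_{a-1}$.
Thus $e_a=\zeta^{2a+1}/(2a+1)!!$ for $a\ge0$.

A {\it Lax pair} for $w_t=K$ is a pair of square matrices $A,B$ over
$\cA_w^0[[\xi]]$ such that, by virtue of the equation,
\begin{equation}\label{zc}
\e A_t-\e B_x+[A,B]=0.
\end{equation}
Let $A_0(w,\xi)=A|_{\e=0}$, and suppose that $A_0(0,0)$ has an eigenvalue of
algebraic multiplicity two. By Hensel's lemma, this eigenvalue singles out a monic
quadratic factor of the characteristic polynomial of $A_0$ over $\C[[w,\xi]]$.
Denote its roots by $p_\pm$. We call the pair {\it admissible} if
\begin{equation}\label{adm}
\Bigl(\frac{p_+-p_-}2\Bigr)^2=\chi(\xi-w)^2,\qquad
\chi(\xi)=\sum_{k\ge0}\chi_ke_k,\quad\chi_k\in\C,\quad\chi_0=1.
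\end{equation}
Up to a common rescaling of $w$ and~$\xi$, this says that the discriminant
depends only on $\xi-w$ and has a simple zero.

\begin{theorem}\label{gen}
Let $w_t=K$ be an equation with nonconstant velocity~$f$ and an admissible Lax pair. Put
$$
R(z)=\frac1{1+\chi_1z+\chi_2z^2+\dots}.
$$
Then there is a unique Miura transformation $v=M=w+O(\e^2)$ taking the equation to
the DR flow of $R$ with velocity~$f$. It takes the hierarchy of the equation onto
the space of all DR flows. If $\p K/\p w=\alpha K$ with $\alpha\in\C$,
then $\p M/\p w=1$.
\end{theorem}

The proof of this theorem ends in Sec.~2.5. We first reduce the Lax pair to
a Schr\"odinger operator.

\begin{lemma}\label{red}
There are $V,\beta\in\cA_w^0[[\xi]]$ with $V=\chi(\xi-w)^2+O(\e)$ and
\begin{equation}\label{Vt}
V_t=\beta V_x+2\beta_xV-\frac{\e^2}2\beta_{xxx}.
\end{equation}
\end{lemma}

{\bf Proof.} Equation~\eqref{zc} is preserved by the gauge transformations
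$$
A\mapsto gAg^{-1}+\e g_xg^{-1},\qquad B\mapsto gBg^{-1}+\e g_tg^{-1}
$$
over $\cA_w^0[[\xi]]$. The quadratic factor is coprime to the complementary one
over the local ring $\C[[w,\xi]]$. We may therefore assume that $A_0$ has two
corresponding diagonal blocks, and then ${\rm ad}\,A_0$ is invertible on block
off-diagonal matrices. Successive transformations $g=1+\e^kg_k$ make $A$ block
diagonal. The off-diagonal part $C$ of~$B$ satisfies $\e C_x=[A,C]$, and a look at
its lowest term in~$\e$ shows that $C=0$.

Keep only the traceless parts of the $2\times2$ blocks; they still satisfy~\eqref{zc}.
The matrix $A_0(0,0)$ is now nilpotent. It is nonzero, since $\det A_0$ has a simple
zero. After a constant conjugation the entry $A_{12}$ is invertible, and
$$
g=A_{12}^{-1/2}\begin{pmatrix}1&0\\ A_{11}-\frac\e2\p_x\log A_{12}&A_{12}\end{pmatrix}
\quad\mbox{takes $A$ to}\quad\begin{pmatrix}0&1\\ V&0\end{pmatrix}.
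$$
Here $V=-\det A_0+O(\e)$, as required. Let $\beta$ be the new entry $B_{12}$.
The first row of~\eqref{zc} gives $B_{11}=-\e\beta_x/2$ and
$B_{21}=\beta V-\e^2\beta_{xx}/2$, and the lower left entry gives~\eqref{Vt}.
The lemma is proved.

\medskip
We also need a standard rigidity property, cf.~\cite{LZ}. Its proof is recalled in Sec.~3.1.

\begin{lemma}\label{rig}
Let $w_t=K$ have nonconstant velocity~$f$.

{\rm1.} If $h\in\cA_w^0$, $h=O(\e)$ and $h_t\in\p_x\cA_w$, then $h\in\p_x\cA_w^{-1}$.

{\rm2.} If $Q\in\C[[w]][w_1,w_2,\dots]$ is homogeneous of degree at least~$2$
and the flow $w_s=Q$ commutes with $w_t=f(w)w_1$, then $Q=0$.
\end{lemma}

\subsection{Phases}

Let $\Lambda$ be the ring of those formal series in~$\e$ and countably many further
variables all of whose homogeneous components are polynomials. Denote by $\fm^n$
the ideal of series with no terms of degree less than~$n$. These ideals define a complete
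topology. Arbitrary series without constant term may be substituted for the variables,
and the chain rule, Taylor's formula and the inverse function theorem hold.
By {\it reduction} we mean reduction modulo $\fm=\fm^1$.

Let $\Lambda\{\zeta\}$ be the ring of series $\sum_{j\in\Z}l_j\zeta^j$ with
$l_j\in\Lambda$ and $l_j\to0$ as $j\to-\infty$. An element is invertible if its
reduction in $\C((\zeta))$ is nonzero. If the reduction is $\zeta^2+\dots$, then the element
has a unique square root with reduction $\zeta+\dots$, and we always take this one.
For an odd element~$S$, write $S=\sum_a[S]_a\,e_a$. The rule $z\,e_a=e_{a+1}$ defines an
action of $\C[[z]]$ on odd elements, and $z^{-1}=\p_\xi$.

Denote by $\{S,x\}=S_{xxx}/S_x-\frac32(S_{xx}/S_x)^2$ the Schwarzian derivative. The equation
$(\p_y\sigma)^2-\frac{\e^2}2\{\sigma,y\}=2y$ determines recursively the numbers $\sigma_g$ in
$$
\sigma(y)=-\frac13(2y)^{3/2}+\sum_{g\ge1}\sigma_g\,\e^{2g}(2y)^{3/2-3g}.
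$$
A {\it phase} is an element $\sigma(\phi)\in\Lambda\{\zeta\}$, where
$\phi\in\Lambda[[\xi]]$ has reduction $\phi_0=\xi+O(\xi^2)$. Phases are odd.

\begin{lemma}\label{uniq}
A phase $S$ is determined by its coefficients $[S]_a$ with $a\ge0$.
\end{lemma}

{\bf Proof.} Let these coefficients agree for $\sigma(\phi)$ and $\sigma(\tilde\phi)$.
The reduction $-\frac13(2\phi_0)^{3/2}$ contains only positive powers of~$\zeta$, so
$\phi_0=\tilde\phi_0$. If $\phi\equiv\tilde\phi\bmod\fm^n$ with $n\ge1$, then
$$
\sigma(\phi)-\sigma(\tilde\phi)\equiv-(2\phi_0)^{1/2}(\phi-\tilde\phi)\mod\fm^{n+1}.
$$
The left side contains only negative powers of~$\zeta$ and the right side only positive ones.
Hence $\phi\equiv\tilde\phi\bmod\fm^{n+1}$, and the lemma follows.

\begin{lemma}\label{nf}
Let $x\ne\e$ be one of the variables of~$\Lambda$. Let $V\in\Lambda[[\xi]]$ have no
constant term, and let its linear part be $2(\xi-x)$ plus a combination of the other
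variables. Then there is a phase $S$ such that
\begin{equation}\label{S}
S_x^2-\frac{\e^2}2\{S,x\}=V,
\end{equation}
the reduction of $S_x$ is $\zeta+\dots$, and the following holds.
Let $\delta$ be a continuous derivation of $\Lambda[[\xi]]$ that kills $\e$
and commutes with~$\p_x$. If
$$
\delta V=\beta V_x+2\beta_xV-\frac{\e^2}2\beta_{xxx},\qquad\beta\in\Lambda[[\xi]],
$$
then $\delta S=\beta S_x$.
\end{lemma}

{\bf Proof.} By the chain rule for the Schwarzian, $S=\sigma(\phi)$ solves~\eqref{S} if
\begin{equation}\label{phi}
2\phi\phi_x^2-\frac{\e^2}2\{\phi,x\}=V.
\end{equation}
Give weight $2$ to $\e$, and weight $1$ to $\xi$ and all other variables.
Let $2\ell$ be the weight one part of~$V$, and take $\ell$ for the weight one part of~$\phi$.
In weight $n\ge2$, Eq.~\eqref{phi} expresses $(2-4\ell\p_x)\phi^{(n)}$ through $V$
and the parts $\phi^{(j)}$ of weight $j<n$. If $\ell$ is used as a coordinate in
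place of~$x$, then $2-4\ell\p_x=2+4\ell\p_\ell$. This operator is invertible on
polynomials of each weight, so $\phi$ exists.

Linearize~\eqref{phi} at~$\phi$, with right side $\delta V$. The series $\delta\phi$
solves the linearized equation. So does $\beta\phi_x$, because it changes $\{\phi,x\}$ by
$(\beta\p_x+2\beta_x)\{\phi,x\}+\beta_{xxx}$. The lowest weight part of their difference
is killed by $2-4\ell\p_x$, so the difference vanishes. Thus $\delta\phi=\beta\phi_x$
and $\delta S=\beta S_x$. The lemma is proved.

\medskip
Note that~\eqref{S}, with the condition on the reduction, determines~$S_x$.
Indeed, $S_x$ is a fixed point of the $\e$-adic contraction
\begin{equation}\label{iter}
p\mapsto\Bigl(V+\frac{\e^2p_{xx}}{2p}-\frac{3\e^2p_x^2}{4p^2}\Bigr)^{1/2},
\end{equation}
and so it is the limit of the iterates of $V^{1/2}$.

\subsection{Intersection numbers and the KdV phase}

From now on $\chi$ and $R=\sum R_kz^k$ are as in Theorem~\ref{gen}. Let
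$$
F=\sum_{g,n}\frac{\e^{2g}}{n!}\sum_{d_1,\dots,d_n}t_{d_1}\dots t_{d_n}
\int_{\oM_{g,n}}\psi_1^{d_1}\dots\psi_n^{d_n},
$$
and introduce variables $\tau_a$ by
$$
\tilde t_a:=t_a-\delta_{a1}=\tau_a-\chi_{a-1},\qquad\chi_{-1}=0.
$$
Only the $t_a$ with $a\ge2$ are shifted. By dimension, $F$ therefore belongs to the
ring $\Lambda_\tau$ of the type described above, in the variables $\e,\tau_0,\tau_1,\dots$.
We write $\p_a=\p/\p\tau_a$, $F_a=\p_aF$, $u=\p_0^2F$ and $u_k=\p_0^ku$.
A nonzero integral in genus zero has at least three indices $d_i=0$, so $F_a\in\fm^2$. Put
$$
\nabla=\sum_{a\ge0}(-1)^{a+1}e_{-a-1}\p_a,\qquad
J=\sum_{a\ge0}\tilde t_ae_a+\nabla F,
$$
\begin{equation}\label{Sigma}
\Sigma=J+\sum_{j\ge1}\frac{\e^{2j}}{(2j+1)!}\nabla^{2j+1}F.
\end{equation}
In particular, $[\Sigma]_a=\tilde t_a$ for $a\ge0$ and $[\Sigma]_{-1}=-F_0$.

The Witten--Kontsevich theorem~\cite{W,K}, see also~\cite{KL}, states that
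$e^{F/\e^2}$ is a tau function of the KdV hierarchy. We use two standard
properties of such tau functions~\cite{Di}.

(a) The derivative $\p_a\p_bF$ is a polynomial $\Omega_{ab}\in\cA_u^0$ in $\e,u,u_1,\dots$.
We have $\Omega_{0a}=u^{a+1}/(a+1)!+O(\e^2)$, and each monomial in the
coefficient of $\e^{2g}$ in $\Omega_{0a}$ is a product of $a+1-g$ factors~$u_k$, $k\ge0$.

(b) With $x=\tau_0$, the wave functions
$$
\Psi_\pm=\exp\Bigl(\pm\e^{-1}\sum\tilde t_ae_a+\e^{-2}(e^{\pm\e\nabla}-1)F\Bigr)
$$
satisfy $\e^2\Psi_{xx}=2(\xi-u)\Psi$ and
$\p_a\Psi=\beta_a\Psi_x-\frac12(\beta_a)_x\Psi$ for some $\beta_a\in\Lambda_\tau[\xi]$.
The compatibility conditions are the KdV equations. They have the form~\eqref{Vt},
with $V=2(\xi-u)$, $t=\tau_a$ and $\beta=\beta_a$.

\begin{lemma}\label{kdv}
The series $\Sigma$ is a phase.
\end{lemma}

{\bf Proof.} We have $\Sigma=\frac\e2\log(\Psi_+/\Psi_-)$. By~(b), it satisfies~\eqref{S}
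with $V=2(\xi-u)$, and $\p_a\Sigma=\beta_a\Sigma_x$. Let $S$ be the phase
given by Lemma~\ref{nf} for this~$V$. Then $S_x=\Sigma_x$, and hence
$\p_aS=\p_a\Sigma$ for all~$a$. So $S-\Sigma$ does not depend on the~$\tau_a$.

Put $\cD=\sum_{a\ge0}\tilde t_{a+1}\p_a-\p_\xi$. The string equation reads
$\cD F=-\tau_0^2/2$. It gives $\cD V=0$, whence $\cD S=0$ by Lemma~\ref{nf}.
Further, $\cD$ commutes with~$\nabla$, so that
$$
\cD\Sigma=-\tau_0e_{-1}+\nabla(-\tau_0^2/2)=0.
$$
Thus $\p_\xi(S-\Sigma)=0$. Since $S-\Sigma$ is odd, it vanishes. The lemma is proved.

\medskip
The next lemma evaluates the sum over trees. In genus zero this
description of the action of~$R$ goes back to Givental and to~\cite{ABLR1}.

\begin{lemma}\label{tree}
The series $T_a=[RJ]_a+\delta_{a1}$, $a\ge0$, together with~$\e$, form a system of
coordinates in~$\Lambda_\tau$. In these coordinates, $X=-[RJ]_{-1}$.
\end{lemma}

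{\bf Proof.} Since $F_a\in\fm^2$, we have
$T_a\equiv\sum_{b\le a}R_{a-b}\tau_b\bmod\fm^2$, which proves the first claim.

Now regard the $T_a$ as independent variables, put $T(z)=\sum T_az^a$, and insert
the definition of $c_{g,n+1}$ into~\eqref{X}. The integral at a vertex can be computed on
the moduli space with the additional points retained. No corrections to the other
$\psi$-classes arise, because the factor at an additional point is divisible by $\psi^2$.
For the same reason, a genus zero vertex with fewer than three other points contributes zero.

A point of a vertex that does not lead to the root is an additional point, a leg,
or the beginning of an edge followed by a subtree. Let $t(\psi)=\sum t_a\psi^a$
be the sum of all these insertions. A vertex with $\psi^b$ at the point leading
to the root then contributes $F_b(t)$, together with its subtrees. Therefore
$$
t(z)=z\Bigl(1-\frac1{R(z)}\Bigr)+\frac{T(z)}{R(z)}
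+\sum_bF_b(t)\,[y^b]\frac{1-R(-y)/R(z)}{z+y},
$$
and $X=\sum_b(-1)^bR_bF_b(t)$. The part of $R(z)(-z)^{-b-1}$ with nonnegative powers of $z$ is
$$
-[y^b]\frac{R(z)-R(-y)}{z+y}.
$$
So the first equation, multiplied by $R(z)$, says that $[RJ]_a=T_a-\delta_{a1}$
for $a\ge0$. The second says that $X=-[RJ]_{-1}$. The lemma is proved.

\medskip
Let $\cU^k$ be the closure of the image of $\cA_u^k$ in $\Lambda_\tau$. We have
$\cU^k\cU^l\subset\cU^{k+l}$, and $\p_a\cU^k\subset\cU^{k+1}$ by~(a). The matrix
$(\p_bT_a)$ is the sum of the unitriangular matrix $(R_{a-b})$ and a matrix
with entries in $\cU^0\cap\fm$ whose rows tend to zero. Its inverse is given by a
convergent geometric series, and so has entries in~$\cU^0$. Hence $\p/\p T_a$ also
maps $\cU^k$ to $\cU^{k+1}$. Since $\p_bX\in\cU^0$, we obtain, for $Y=\p X/\p T_0$,
\begin{equation}\label{Y}
\frac{\p^nY}{\p T_{a_1}\dots\p T_{a_n}}\in\cU^n,\qquad n\ge0.
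\end{equation}
Moreover, derivatives of $F$ of order $2j+1\ge3$ lie in $\cU^{2j-1}$, so
that~\eqref{Sigma} gives
\begin{equation}\label{diff}
[R\Sigma]_a-[RJ]_a\in\cU^{-1}.
\end{equation}

\subsection{The phase of a Lax equation}

Let $\Lambda_s$ be the ring of Sec.~2.2 in the variables $\e,x,t,s_0,s_1,\dots$. Let
$w(x,t)\in\Lambda_s$ be the Taylor series solution of $w_t=K$ with
$$
w(x,0)=x+\sum_{k\ge0}s_k\frac{x^k}{k!}.
$$
Evaluation on this solution is a homomorphism $\cA_w\to\Lambda_s$. At $x=t=0$ it
sends $w_k$ to $s_k+\delta_{k1}$. Hence it is injective, and remains so modulo any
power of~$\e$. We identify $\cA_w$ with its image.

{\it Each $\cA_w^k$ is closed in $\Lambda_s$.} Indeed, for an element of $\cA_w^k$,
the coefficient of $\e^is_0^j$ at $x=t=0$ is a polynomial of degree at most $k+i$
in $s_1,s_2,\dots$. Along a convergent sequence this polynomial stabilizes, and
therefore so does the coefficient of $\e^iw^j$.

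Apply Lemma~\ref{nf} to the potential $V$ of Lemma~\ref{red}. We get a phase $S$ with
$S_t=\beta S_x$. The iteration~\eqref{iter} shows that all coefficients of $S_x$
lie in $\cA_w^0$, and hence the same is true of~$S_t$. Since $R\chi=e_0$, we have
\begin{equation}\label{Sx}
S_x\equiv\chi(\xi-w)=e^{-w/z}\chi,\qquad RS_x\equiv e^{-w/z}e_0\mod\e.
\end{equation}
For $a\ge0$, the conserved density $[RS_x]_a-\delta_{a0}$ thus vanishes at $\e=0$.
By Lemma~\ref{rig}, it equals $\p_x\Delta_a$ with $\Delta_a\in\cA_w^{-1}$.
The element $\p_t([RS]_a-\Delta_a)$ of $\cA_w^0$ is killed by $\p_x$, so it is a
number $\gamma_a\in\C$. We conclude that
\begin{equation}\label{lin}
[RS]_a+\delta_{a1}=L_a+\Delta_a,\qquad L_a=C_a+\delta_{a0}x+\gamma_at\qquad(a\ge0),
\end{equation}
where $C_a\in\Lambda_s$ is independent of $x$ and~$t$.

Next we compare $S$ with~$\Sigma$. If all variables except $x$ and $\xi$ are set
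to zero, then $V$ becomes $\chi(\xi-x)^2$, and the recursion in Lemma~\ref{nf} produces a
series $\phi$ in $\xi-x$ alone. So the reduction of $S_\xi$ is~$-\chi$. It follows that
$$
\bar\tau_a:=[S]_a+\chi_{a-1}\in\fm,\qquad a\ge0.
$$
The substitution $\tau_a\mapsto\bar\tau_a$ is a continuous homomorphism
$\Lambda_\tau\to\Lambda_s$, which we denote by a bar. Lemmas~\ref{uniq} and~\ref{kdv}
give the key identity
\begin{equation}\label{key}
\bar\Sigma=S.
\end{equation}

\begin{lemma}\label{loc}
The bar maps $\cU^k$ into $\cA_w^k$.
\end{lemma}

{\bf Proof.} As $\cA_w^k$ is closed, it suffices to prove that $\bar u_k\in\cA_w^k$
for $k\ge0$. Put $h_a=[S_x]_a\in\cA_w^0$, so that $\p_x\bar\tau_a=h_a$.
Differentiate in $x$ the coefficient of $e_{-1}$ in~\eqref{key}, and also the series
$\bar u_k$. By the chain rule and~(a),
$$
0=h_{-1}+\sum_{a\ge0}h_a\,\overline{\Omega_{0a}},\qquad
\p_x\bar u_k=\sum_{a\ge0}h_a\,\overline{\p_0^{k+1}\Omega_{0a}}.
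$$
By~(a), a given coefficient of the $\e$-expansion of $\p_0^j\Omega_{0a}$ is divisible by
a power of $u$ that tends to infinity with~$a$. The right sides are therefore well-defined
differential polynomials in the two sets of variables $w_j$ and~$\bar u_j$,
of degrees $0$ and $k+1$.

Their terms free of $\e$ are found from~\eqref{Sx}. For the first one we get
$$
\bigl[e^{(\bar u-w)/z}\chi\bigr]_{-1}=\Phi(\bar u-w),\qquad
\Phi(y)=\sum_{j\ge0}\chi_j\frac{y^{j+1}}{(j+1)!}=y+\dots
$$
Thus the equations take the form
\begin{equation}\label{sys}
\Phi(\bar u-w)=E_0,\qquad
\Phi'(\bar u-w)\,\bar u_{k+1}=\p_x\bar u_k+G_k+E_{k+1}.
\end{equation}
Here $G_k$ has degree $k+1$ and involves only $w,\bar u,\dots,\bar u_k$, while
$E_j$ has degree $j$ and is divisible by~$\e$.

Suppose that each $\bar u_k$ is congruent modulo $\e^n$ to an element of $\cA_w^k$,
the one for $k=0$ being $w+O(\e)$. This is trivial for $n=0$. Then each $E_j$ is
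congruent modulo $\e^{n+1}$ to an element of $\cA_w^j$ divisible by~$\e$.
Inverting $\Phi$ in the first equation of~\eqref{sys} gives the claim for $\bar u$
modulo $\e^{n+1}$. The second equation then gives it for $\bar u_1,\bar u_2,\dots$
in turn, since $\Phi'(\bar u-w)$ is invertible. So the claim holds for all~$n$.
Since $\cA_w^k$ is closed, the lemma is proved.

\subsection{The Miura transformation}

Combine Lemmas~\ref{tree} and~\ref{loc} with Eqs.~\eqref{diff}, \eqref{lin} and~\eqref{key}.
They give
$$
\bar T_a=L_a+\Theta_a,\qquad\Theta_a\in\cA_w^{-1}=\e\cA_w^0.
$$
In particular $L_a\in\fm$, and we may substitute $T_a=L_a$ into~$Y$. Taylor's formula reads
$$
Y(L)=\sum_{n\ge0}\frac{(-1)^n}{n!}\sum_{a_1,\dots,a_n}\Theta_{a_1}\dots\Theta_{a_n}\,
\overline{\Bigl(\frac{\p^nY}{\p T_{a_1}\dots\p T_{a_n}}\Bigr)}.
$$
By~\eqref{Y} and Lemma~\ref{loc}, every term lies in $\cA_w^0$. Hence so does the sum.
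Modulo $\e$ we have $\bar T=L$ and $\Sigma=J$, so by~\eqref{Sx}
$$
Y(L)=\p_x\bigl(X(L)\bigr)\equiv\p_x\bar X\equiv-[RS_x]_{-1}\equiv w\mod\e.
$$
Thus $w\mapsto Y(L)$ is a Miura transformation.

Compose it with the transformation provided by the DR/DZ equivalence, and call the
result $v=M$. Under the substitution $T=L$, the derivative $\p_x$ corresponds to $\p/\p T_0$,
and $\p_t$ corresponds to $\sum\gamma_a\p/\p T_a$. Hence $v$ is a solution of the DR hierarchy
evaluated at $T=L$, and
$$
v_t=\sum_a\gamma_a\,\p_xP_a(v,v_x,\dots).
$$
Evaluation on $w(x,t)$ is injective, so this is an identity in~$\cA_w$. Setting $\e=0$
gives $f=\sum\gamma_aw^a/a!$. Therefore $M$ takes $w_t=K$ to the DR flow with velocity~$f$.

It remains to normalize~$M$. Let $M=w+\e g(w)w_1+O(\e^2)$, and let $\p_s$ be the DR flow with
velocity~$g$. The Miura transformation $v\mapsto e^{-\e\p_s}v$ preserves all DR flows,
and composing with it we achieve $M=w+O(\e^2)$. Two distinct such transformations would differ
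by an automorphism $w+\e^kQ+\dots$ of the equation, with $k\ge2$ and $Q\ne0$. This
contradicts part~2 of Lemma~\ref{rig}.

By the same part of the lemma, an equation commuting with $w_t=K$ is determined by its velocity.
The DR flows realize all velocities, so they correspond to the entire hierarchy.

Finally, let $\p K/\p w=\alpha K$. Then $f'=\alpha f$. By~\eqref{P}, the evolutionary
vector fields $Z=\p/\p w$ and $Z=\p/\p v$ both satisfy $[Z,\p_t]=\alpha\p_t$. Their difference,
written in the variable~$w$, has degree zero, is $O(\e^2)$, and commutes with~$\p_t$.
It vanishes by Lemma~\ref{rig}, whence $\p M/\p w=1$.

Theorem~\ref{gen} is proved.

\subsection{The four peakon equations}

In this subsection and in Sec.~3.2, a prime stands for $\e\p_x$ and a dot for $\e\p_t$.
The linear systems below are the known ones, with time reversed where necessary.
Their coefficients lie in $\cA_w^0[[\xi]]$. To compute~$R$ we use the identity
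$\int_0^\infty e^{-\xi/z}e_k\,d\xi=\sqrt{\pi/2}\,z^{k+3/2}$ and Watson's lemma:
\begin{equation}\label{Lap}
\frac1{R(z)}\sim\sqrt{\frac2\pi}\,z^{-3/2}\int_0^\infty e^{-\xi/z}\chi(\xi)\,d\xi,
\qquad z\to+0.
\end{equation}

Equation~\eqref{CH} is the compatibility condition of the system~\cite{CH}
$$
\Psi''=\tfrac14(1-\mu m)\Psi,\qquad
\dot\Psi=(q+2\mu^{-1})\Psi'-\tfrac12q'\Psi.
$$
Take $\mu=e^{-8\xi}$ and $m=e^{8w}$. Then~\eqref{adm} holds with
$\chi=\frac12(1-e^{-8\xi})^{1/2}$. The integral in~\eqref{Lap} equals
$\frac1{16}{\rm B}(y,\frac32)$ with $y=1/(8z)$, where ${\rm B}$ is Euler's beta function.
This gives $R=R_{\rm CH}$.

Equation~\eqref{DP} is the compatibility condition of the system~\cite{DHH}
\begin{equation}\label{DPLax}
\Psi'''=\Psi'-\mu m\Psi,\qquad\dot\Psi=\mu^{-1}\Psi''+q\Psi'-q'\Psi,
\end{equation}
which gives a $3\times3$ Lax pair for the vector $(\Psi,\Psi',\Psi'')$.
Take $\mu=\frac2{3\sqrt3}e^{-9\xi}$ and $m=e^{9w}$. The characteristic equation is
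$$
p-p^3=\frac2{3\sqrt3}\,e^{-9(\xi-w)}.
$$
At $\xi=w$ it has the double root $1/\sqrt3$ and the simple root $-2/\sqrt3$, and
$$
p_\pm=\frac1{\sqrt3}\pm\sqrt{2(\xi-w)}+O(\xi-w).
$$
So the pair is admissible. For $w=0$ and $\xi>0$, the number $2\chi(\xi)$ is the length
of the set of those $p\in(0,1)$ for which $p-p^3\ge\mu$. Put $y=1/(18z)$ and change
the order of integration:
\begin{align*}
\int_0^\infty e^{-\xi/z}\chi\,d\xi
&=\frac z2\int_0^1\Bigl(\frac{27}4(p-p^3)^2\Bigr)^ydp
=\frac z4\Bigl(\frac{27}4\Bigr)^y{\rm B}\bigl(y+\tfrac12,2y+1\bigr)\\
&=\frac{z\sqrt\pi}6\,
\frac{\Gamma(y+\frac12)\,\Gamma(y+1)}{\Gamma(y+\frac56)\,\Gamma(y+\frac76)}.
\end{align*}
The last step uses the duplication and triplication formulas. This gives $R=R_{\rm DP}$.

Equation~\eqref{mCH} has the Lax pair~\cite{Q}
$$
A=\frac12\begin{pmatrix}-1&\kappa m\\-\kappa m&1\end{pmatrix},\qquad
B=(q^2-q'^2)A+\begin{pmatrix}-\kappa^{-2}&(q-q')/\kappa\\-(q+q')/\kappa&\kappa^{-2}\end{pmatrix}.
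$$
Its characteristic equation is $4p^2=1-\kappa^2m^2$. For $\kappa=e^{-4\xi}$ and
$m=e^{4w}$ this is the same as for~\eqref{CH}.

Equation~\eqref{Nov} has the Lax pair~\cite{HW}
$$
A=\begin{pmatrix}0&\kappa m&1\\0&0&\kappa m\\1&0&0\end{pmatrix},\qquad
B=\begin{pmatrix}qq'&\kappa q^2m-q'/\kappa&-q'^2\\
-q/\kappa&\kappa^{-2}&\kappa q^2m+q'/\kappa\\
q^2&-q/\kappa&-qq'\end{pmatrix}.
$$
Its characteristic equation is $p-p^3=-\kappa^2m^2$. For
$\kappa^2=-\frac2{3\sqrt3}e^{-9\xi}$ and $m=e^{9w/2}$ this is the same as for~\eqref{DP}.

The velocities of the four equations are $3m$, $4m$, $3m^2$ and $4m^2$, in agreement
with the table. Each equation is homogeneous in~$m$, so $\p K/\p w=\alpha K$ with
$\alpha=8$ or~$9$. Thus all parts of Theorem~\ref{gen} apply. The equations and the
DR flows are even in~$\e$, and by uniqueness so is~$M$.

Theorem~\ref{main} is proved.

\section{Loose ends}

We give here the proof of Lemma~\ref{rig} and the verification of the
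Degasperis--Procesi Lax pair, both of which are known. We then test the answer
against the intersection numbers computed in~\cite{BXY}.

\subsection{Conservation laws and symmetries without dispersion}

For the equation $w_t=f(w)w_1$, consider the derivation $D=\p_t-f\p_x$. We have
$Dw=0$, $Dw_1=f'w_1^2$ and, for $k\ge2$,
$$
Dw_k=(k+1)f'w_1w_k+(\mbox{terms in }w,\dots,w_{k-1}).
$$
Order monomials lexicographically, comparing the exponents of higher derivatives first.
Let $Q\ne0$ be homogeneous of positive degree, with leading term $c(w)\prod w_k^{n_k}$.
The leading term of $DQ$ is obtained from it by multiplication by
$$
Nf'w_1,\qquad N=n_1+\sum_{k\ge2}(k+1)n_k\ge\deg Q.
$$
Since $f'\ne0$, it follows that $DQ\ne0$, and that $DQ\ne f'w_1Q$ if $\deg Q\ge2$.

The flow $w_s=Q$ commutes with $w_t=fw_1$ exactly when $DQ=f'w_1Q$. This proves
part~2 of Lemma~\ref{rig}.

For part~1, let $\e^kh^{(k)}$, $k\ge1$, be the lowest term of~$h$. Then $h^{(k)}$ is
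a conserved density of $w_t=fw_1$. Its variational derivative $Q$ has degree $k$ and
satisfies the adjoint linearized equation, which is $DQ=0$. So $Q=0$, and $h^{(k)}$
is a total derivative. Subtracting it and repeating the argument proves part~1.

\subsection{The Degasperis--Procesi Lax pair}

Differentiate the second equation in~\eqref{DPLax}, using the first one and $m=q-q''$:
\begin{align*}
\dot\Psi'&=\mu^{-1}\Psi'+q(\Psi''-\Psi),\\
\dot\Psi''&=\mu^{-1}\Psi''+q'(\Psi''-\Psi)-\mu qm\Psi.
\end{align*}
Together with the formula for $\dot\Psi$, these are the three rows of~$B$.
One more differentiation gives
$$
\dot\Psi'''-\dot\Psi'+\mu m\dot\Psi=-\mu(qm'+3q'm)\Psi.
$$
The first equation requires the left side to be $-\mu\dot m\Psi$, and this is~\eqref{DP}.

\subsection{A numerical check and some consequences}

The linearization of an equation at a constant solution is invariant under Miura
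transformations. At $w=0$, our four equations linearize to
$$
w_t=(k+1)w_1+k\,\e^2w_3+k\,\e^4w_5+\dots,
$$
with $k=2$ for \eqref{CH}, \eqref{mCH} and $k=3$ for \eqref{DP}, \eqref{Nov}.
The coefficient of the linear term $\e^{2g}v_{2g}$ in $P_d$ is zero for $d>g$, and for $d=g$ it is
the same as for KdV. For $g=2$, $d=1$ it equals $R_1/60$, by~\cite[Sec.~3.1]{BXY}.
So the DR flow with velocity $f$ linearizes to
$$
v_t=f(0)v_1+\frac{f'(0)}{12}\,\e^2v_3
+\Bigl(\frac{f''(0)}{240}+\frac{R_1f'(0)}{60}\Bigr)\e^4v_5+\dots
$$
For $f=3e^{8v}$ and $R_1=3$ the three coefficients are $3,2,2$.
For $f=4e^{9v}$ and $R_1=11/4$ they are $4,3,3$. Both agree with Theorem~\ref{main}.

Rescaling $\e$ in the peakon equations replaces $R(z)$ by $R(cz)$, which accounts for the
one-parameter families in~\cite{BXY}. Stirling's series gives
$$
R_{\rm CH}(z)R_{\rm CH}(-z)=1-16z^2,\qquad R_{\rm DP}(z)R_{\rm DP}(-z)=1-9z^2.
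$$
Hence neither series is the $R$-matrix of an ordinary cohomological field theory,
although each differs from one by a single linear factor, $1+4z$ or $1+3z$.

Theorem~\ref{main} also shows that the Novikov equation is Miura equivalent to the
Degasperis--Procesi equation, and the modified Camassa--Holm equation to the Camassa--Holm
equation. These equivalences keep $x$ and $t$ fixed; compare the Liouville
correspondences of~\cite{KLOQ}. All our transformations are formal series in~$\e$,
and no convergence is claimed. The further conjecture of~\cite{BXY}, that the bihamiltonian
rank one DR hierarchies form a two-parameter family, is not treated here.

\begin{thebibliography}{99}

\bibitem{AKT} T.~Aoki, T.~Kawai, Y.~Takei, {\it The Bender--Wu analysis and the Voros theory},
in: Special Functions (Okayama, 1990), Springer, 1991.

\bibitem{ABLR1} A.~Arsie, A.~Buryak, P.~Lorenzoni, P.~Rossi, {\it Semisimple flat F-manifolds
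in higher genus}, Comm. Math. Phys. {\bf397} (2023); arXiv:2001.05599.

\bibitem{ABLR2} A.~Arsie, A.~Buryak, P.~Lorenzoni, P.~Rossi, {\it Flat F-manifolds, F-CohFTs,
and integrable hierarchies}, Comm. Math. Phys. {\bf388} (2021); arXiv:2012.05332.

\bibitem{ALM} A.~Arsie, P.~Lorenzoni, A.~Moro, {\it On integrable conservation laws},
Proc. R. Soc. A {\bf471} (2015).

\bibitem{BLS1} X.~Blot, D.~Lewa\'nski, S.~Shadrin, {\it On the strong DR/DZ equivalence
conjecture}, arXiv:2405.12334.

\bibitem{BLS2} X.~Blot, D.~Lewa\'nski, S.~Shadrin, {\it Beyond descendants: integrable
observables for cohomological field theories}, arXiv:2605.22236.

\bibitem{BSS} X.~Blot, A.~Sauvaget, S.~Shadrin, {\it The master relation for polynomiality
and equivalences of integrable systems}, Bull. Lond. Math. Soc. {\bf57} (2025).

\bibitem{BR1} A.~Buryak, P.~Rossi, {\it Extended $r$-spin theory in all genera and the discrete
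KdV hierarchy}, Adv. Math. {\bf386} (2021).

\bibitem{BR2} A.~Buryak, P.~Rossi, {\it Deformations of the Riemann hierarchy and the geometry
of $\oM_{g,n}$}, 2025.

\bibitem{BS} A.~Buryak, S.~Shadrin, {\it Tautological relations and integrable systems},
arXiv:2210.07552.

\bibitem{BT} A.~Buryak, M.~Troshkin, {\it An application of the nonlinear reciprocal
transformations in the theory of DR hierarchies}, arXiv:2310.10150.

\bibitem{BXY} A.~Buryak, J.~Xu, D.~Yang, {\it Bihamiltonian tests for integrable systems
associated to rank-$1$ F-CohFTs}, arXiv:2601.13203.

\bibitem{CH} R.~Camassa, D.~Holm, {\it An integrable shallow water equation with peaked
solitons}, Phys. Rev. Lett. {\bf71} (1993).

\bibitem{DHH} A.~Degasperis, D.~Holm, A.~Hone, {\it A new integrable equation with peakon
solutions}, Theoret. and Math. Phys. {\bf133} (2002); arXiv:nlin/0205023.

\bibitem{DP} A.~Degasperis, M.~Procesi, {\it Asymptotic integrability}, in: Symmetry and
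Perturbation Theory (Rome, 1998), World Scientific, 1999.

\bibitem{Di} L.~Dickey, {\it Soliton Equations and Hamiltonian Systems}, 2nd ed.,
World Scientific, 2003.

\bibitem{DOSS} P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin, L.~Spitz, {\it Identification of the
Givental formula with the spectral curve topological recursion procedure},
Comm. Math. Phys. {\bf328} (2014).

\bibitem{G} A.~Givental, {\it $A_{n-1}$ singularities and $n$KdV hierarchies},
Mosc. Math. J. {\bf3} (2003).

\bibitem{HW} A.~Hone, J.~P.~Wang, {\it Integrable peakon equations with cubic nonlinearity},
J. Phys. A {\bf41} (2008); arXiv:0805.4310.

\bibitem{KLOQ} J.~Kang, X.~Liu, P.~Olver, C.~Qu, {\it Liouville correspondences between
integrable hierarchies}, SIGMA {\bf13} (2017).

\bibitem{KL} M.~Kazarian, S.~Lando, {\it An algebro-geometric proof of Witten's conjecture},
J. Amer. Math. Soc. {\bf20} (2007).

\bibitem{K} M.~Kontsevich, {\it Intersection theory on the moduli space of curves and the
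matrix Airy function}, Comm. Math. Phys. {\bf147} (1992).

\bibitem{LZ} S.-Q.~Liu, Y.~Zhang, {\it On quasi-triviality and integrability of a class of
scalar evolutionary PDEs}, J. Geom. Phys. {\bf57} (2006).

\bibitem{Q} Z.~Qiao, {\it A new integrable equation with cuspons and W/M-shape-peaks solitons},
J. Math. Phys. {\bf47} (2006).

\bibitem{W} E.~Witten, {\it Two-dimensional gravity and intersection theory on moduli space},
Surveys in Differential Geometry {\bf1} (1991).

\end{thebibliography}

\end{document}
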